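# A short proof that multilevel Picard approximations overcome the curse of dimensionality for semilinear elliptic PDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beck, Gonon and Jentzen proved that multilevel Picard (MLP) schemes approximate viscosity solutions of certain semilinear, possibly degenerate, elliptic equations at a cost polynomial in the dimension and in the reciprocal of the accuracy. We give a short, self-contained proof of their theorem at full strength. One test function replaces their existence, stability and comparison theory for viscosity solutions. One scalar inequality, $S_{n+1}\le\beta S_n$, replaces their full-history error recursion. The deepest tool used is Itô's formula. The proof also lowers the exponent of the dimension and weakens the condition on the number of samples.

## 1. The theorem

Write $|\cdot|$ for the Euclidean norm and $\mathbb N=\{1,2,\dots\}$. Fix $\kappa,L,\mathfrak n,p,q,r,s\in[0,\infty)$, $\lambda>L$ and $M\in\mathbb N$.

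**The equation.** For each $d\in\mathbb N$, let $B_d\in\mathbb R^{d\times d}$, $f_d\in C(\mathbb R^d\times\mathbb R)$ and $u_d\in C(\mathbb R^d)$. Assume for all $x\in\mathbb R^d$, $v,w\in\mathbb R$ and $\delta>0$ that

$$
\begin{gathered}
|B_dx|\le\kappa d^r|x|,\qquad |f_d(x,0)|\le\kappa d^s(1+|x|^p),\\
|f_d(x,v)-f_d(x,w)-\lambda(v-w)|\le L|v-w|,\qquad \sup_{y\in\mathbb R^d}e^{-\delta|y|}|u_d(y)|<\infty .
\end{gathered}\tag{1}
$$

Assume that $u_d$ is a viscosity solution of

$$
\tfrac12\operatorname{Tr}\big(B_dB_d^{\top}\operatorname{Hess}u_d(x)\big)=f_d(x,u_d(x)),\qquad x\in\mathbb R^d .
$$

We use only the defining property. If $\psi\in C^2(\mathbb R^d)$, $\psi\ge u_d$ and $\psi(x_0)=u_d(x_0)$, then

$$
\tfrac12\operatorname{Tr}\big(B_dB_d^\top\operatorname{Hess}\psi(x_0)\big)\ge f_d(x_0,u_d(x_0)).\tag{2}
$$

The reverse inequality holds if instead $\psi\le u_d$ and $\psi(x_0)=u_d(x_0)$.

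**The scheme.** Let $\Theta=\bigcup_{n\in\mathbb N}\mathbb Z^n$. For each $d$, let $W^{d,\theta}$, $\theta\in\Theta$, be independent standard Brownian motions in $\mathbb R^d$. Let $R^\theta$, $\theta\in\Theta$, be independent exponential variables of rate $\lambda$, independent of the Brownian motions. Put

$$
Z^{d,\theta}=B_dW^{d,\theta}_{R^\theta},\qquad g_d(x,v)=v-\lambda^{-1}f_d(x,v).
$$

The MLP approximations of [1] are $U_0^{d,\theta}=0$ and

$$
U_n^{d,\theta}(x)=\sum_{k=0}^{n-1}\frac1{M^{n-k}}\sum_{m=1}^{M^{n-k}}\Delta^{d,\theta}_{k,m}(x),\tag{3}
$$

where, with $X=x+Z^{d,(\theta,k,m)}$,

$$
\Delta^{d,\theta}_{k,m}(x)=
\begin{cases}
g_d(X,0), & k=0,\\
g_d\big(X,U_k^{d,(\theta,k,m)}(X)\big)-g_d\big(X,U_{k-1}^{d,(\theta,k,-m)}(X)\big), & k\ge1 .
\end{cases}
$$

**The cost.** As in [1], the costs $\mathfrak C_{d,n}$ are any real numbers satisfying

$$
\mathfrak C_{d,n}\le(d+1)M^n+\sum_{k=1}^{n-1}M^{n-k}\big(d+1+\mathfrak C_{d,k}+\mathfrak C_{d,k-1}\big),\qquad n\ge0.\tag{4}
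$$

**Theorem.** *Let $a\in[0,1)$, with $a>L/\lambda$ if $L>0$. Suppose that $M>\big(\frac{1+a}{1-a}\big)^2$, or equivalently that*

$$
\beta:=M^{-1/2}+(1+M^{-1/2})\,a<1 .
$$

*Put $\alpha=\ln(3M)/\ln(1/\beta)$ and $\nu=\max\{q,r+\frac12\}$. Then there is $c\in\mathbb R$ such that for every $d\in\mathbb N$ and $\varepsilon\in(0,1]$ there is an integer $N\ge\mathfrak n$ with*

$$
\mathfrak C_{d,N}\le c\,d^{\,1+\alpha(s+p\nu)}\varepsilon^{-\alpha}
\qquad\text{and}\qquad
\sup_{|x|\le\kappa d^q}\Big(\mathbb E\big|U_N^{d,0}(x)-u_d(x)\big|^2\Big)^{1/2}\le\varepsilon .
$$

The main theorem of Beck, Gonon and Jentzen [1, Theorem 3.16] is this statement for $a=\sqrt{L/\lambda}$, with the larger number $\max\{q,2r+1\}$ in place of $\nu$. That value of $a$ is admissible for every $L\in[0,\lambda)$. So the theorem above contains theirs, with the same hypotheses, scheme and exponent $\alpha$.

## 2. Previous work and what is new

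MLP schemes were introduced for parabolic equations in [4, 9], and an abstract framework was given in [5]. The only proof of the elliptic theorem that I know is the original one in [1]. It is preceded by 31 lemmas, propositions and corollaries, and it imports the Crandall–Ishii lemma [3, Theorem 3.2] and a stability result for viscosity solutions [7, Lemma 4.8].

Later papers [2, 12] analyse multilevel schemes for contractive fixed-point equations in supremum norms, weighted ones in the case of [2]. They offer another route to the error estimate. However, they start from a fixed-point equation, so they do not replace the viscosity part of [1]. The recent paper [6] allows gradient-dependent nonlinearities in elliptic equations, but studies grid-based and neural-network schemes.

The present proof makes two simplifications.

1. **No viscosity theory beyond the definition.** In [1, Sections 2.1–2.4], a solution of a stochastic fixed-point equation is constructed by Banach's theorem and shown to be a viscosity solution by stability. It is then identified with $u_d$ by doubling variables and the Crandall–Ishii lemma. But the theorem assumes that $u_d$ is given, so no second solution has to be constructed. Step 2 derives the fixed-point equation by putting one explicit smooth function into (2).

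2. **No full-history recursion.** In [1, Sections 2.5 and 3.3–3.5], the error is bounded in time-integrated norms by a sum over all earlier errors. A discrete Gronwall inequality is applied, the result is converted to a pointwise bound, and $L=0$ is treated by a separate limit. Step 3 shows instead that a single quantity, the standard deviation plus a bound for the bias, contracts by the factor $\beta$ at each level. This also covers $L=0$.

Two improvements come with no extra work: $2r+1$ becomes $r+\frac12$, and $\sqrt{L/\lambda}$ may be replaced by any $a\in(L/\lambda,1)$.

Several ingredients are known. The bias–variance analysis with a telescoping mean is standard for MLP schemes [9, 1]. Lyapunov-weighted supremum norms appear in [1, 2, 8]. Approximation by compactly supported smooth data is used for existence in [7] and [1, Lemma 2.10]. Comparing a viscosity solution with classical solutions for smoothed data is a known device; see, for example, [11]. Two-step recursions are used for the cost of MLP schemes in [10]. What I claim as new is the resulting proof of the theorem, in particular the contraction (13), and the improved parameters.

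## 3. Proof

Fix $\gamma>1$ with $\sqrt\gamma\,L/\lambda\le a$. Then fix $\rho_0\ge\max\{1,\kappa\}$ with $\kappa^2/(2\lambda\rho_0^2)\le1-1/\gamma$. Neither number depends on $d$.

Now fix $d$ and drop it from the notation. By (1), $g$ is Lipschitz in its second argument with constant $L/\lambda$. The variables $Z^\theta$ are i.i.d. Write $Z=Z^0$ and $W=W^0$, and define

$$
\begin{aligned}
D\psi&=\psi-\frac1{2\lambda}\operatorname{Tr}(BB^\top\operatorname{Hess}\psi),\\
P\psi(x)&=\mathbb E\,\psi(x+Z)=\int_0^\infty\lambda e^{-\lambda t}\,\mathbb E\,\psi(x+BW_t)\,dt .
\end{aligned}
$$

### Step 1. The weight

Let

$$
V(x)=\cosh(|x|/\rho),\qquad\rho=\rho_0d^{\nu}.
$$

This function is smooth, being a power series in $|x|^2$. With $y=|x|/\rho$, its Hessian has radial eigenvalue $\rho^{-2}\cosh y$ and tangential eigenvalue $\rho^{-2}(\sinh y)/y$. Both are at most $\rho^{-2}V(x)$. Since $\operatorname{Tr}(BB^\top)\le\kappa^2d^{2r+1}\le\kappa^2d^{2\nu}$, the choice of $\rho_0$ gives

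$$
DV\ge V/\gamma .\tag{5}
$$

Because $\rho\ge1$, we have $1+|x|^p\le\rho^p(1+y^p)$. So (1) gives

$$
\sup_x\frac{|u(x)|}{\sqrt{V(x)}}<\infty,\qquad
G:=\sup_x\frac{|g(x,0)|}{\sqrt{V(x)}}\le c_0\,d^{s+p\nu},\tag{6}
$$

where $c_0=\lambda^{-1}\kappa\rho_0^p\sup_{y\ge0}(1+y^p)/\sqrt{\cosh y}$ does not depend on $d$.

Let $\psi=V$ or $\psi\in C_c^\infty(\mathbb R^d)$. Then $\psi$ and its first two derivatives grow at most exponentially, so Itô's formula for $e^{-\lambda t}\psi(x+BW_t)$ yields

$$
\psi(x)=e^{-\lambda T}\,\mathbb E\,\psi(x+BW_T)+\int_0^T\lambda e^{-\lambda t}\,\mathbb E\,D\psi(x+BW_t)\,dt .
$$

Let $T\to\infty$. For $\psi=V$, drop the nonnegative first term on the right and use (5). For $\psi=\varphi\in C_c^\infty$, that term tends to zero. Moreover, $P\varphi$ is bounded and smooth, and can be differentiated under the expectation. We obtain

$$
PV\le\gamma V,\qquad DP\varphi=PD\varphi=\varphi\quad\text{for }\varphi\in C_c^\infty(\mathbb R^d).\tag{7}
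$$

### Step 2. The fixed-point equation

Let $h(x)=g(x,u(x))$. We show that

$$
u=Ph.\tag{8}
$$

In the present notation, (2) says that $D\psi(x_0)\le h(x_0)$ whenever $\psi\in C^2$ satisfies $\psi\ge u$ with equality at $x_0$.

We have $|h|\le|g(\cdot,0)|+|u|$. So by (6), the continuous functions $u/V$ and $h/V$ vanish at infinity. In particular, $Ph$ is well defined by (7).

Let $\delta>0$. Approximating $h/V$ uniformly by a function in $C_c^\infty$ and multiplying by $V$, we get $\varphi\in C_c^\infty$ with $|h-\varphi|\le\delta V$. Put

$$
w=P\varphi+\gamma\delta V .
$$

By (5) and (7), $Dw\ge\varphi+\delta V\ge h$.

The function $u-w$ tends to $-\infty$ at infinity, so it attains its maximum $b$ at some point $x_0$. Then $w+b\ge u$ with equality at $x_0$, and therefore

$$
h(x_0)\ge D(w+b)(x_0)=Dw(x_0)+b\ge h(x_0)+b .
$$

Thus $b\le0$. Together with $PV\le\gamma V$, this gives $u\le w\le Ph+2\gamma\delta V$. Letting $\delta\downarrow0$, we obtain $u\le Ph$.

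By the other half of the definition of a viscosity solution, the same argument applies to $(-u,-h)$. This proves (8).

### Step 3. The contraction

For a random field $Y=(Y(x))_{x\in\mathbb R^d}$, possibly deterministic, put

$$
\|Y\|=\sup_x\big(\mathbb E|Y(x)|^2/V(x)\big)^{1/2}.
$$

This satisfies the triangle inequality. If $\|Y\|<\infty$, then $\|\mathbb EY\|\le\|Y\|$.

Suppose that $Y(x)$ is a Borel function of $x$ and $(Z^\theta)_{\theta\ne0}$. Since $Z$ is independent of these variables, Fubini's theorem and (7) give

$$
\mathbb E|Y(x+Z)|^2\le\|Y\|^2\,PV(x)\le\gamma\|Y\|^2\,V(x).
$$

For such fields define $F(Y)(x)=g(x+Z,Y(x+Z))$. The last display, the Lipschitz bound on $g$, and (8) give

$$
\|F(0)\|\le\sqrt\gamma\,G,\qquad\|F(Y)-F(Y')\|\le a\|Y-Y'\|,\qquad u=\mathbb EF(u).\tag{9}
$$

*Mean and variance.* By induction on $n$ in (3), there are Borel maps $\Phi_n$, not depending on $\theta$, such that

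$$
U_n^\theta(x)=\Phi_n\big(x,(Z^{(\theta,\eta)})_{\eta\in\Theta}\big).
$$

Thus $U_n:=U_n^0$ and $U'_n:=U_n^1$ have the same law, and (9) applies to both.

The summand $\Delta^0_{k,m}(x)$ uses only $Z^{(0,k,m)}$ and the two families $(Z^{(0,k,m,\eta)})_{\eta\in\Theta}$ and $(Z^{(0,k,-m,\eta)})_{\eta\in\Theta}$. As $k\ge0$ and $m\ge1$ vary, all these indices are distinct. Hence the summands of $U_n(x)$ in (3) are independent, and $\Delta^0_{k,m}(x)$ has the law of $\Delta_k(x)$, where

$$
\Delta_0=F(0),\qquad\Delta_k=F(U_k)-F(U'_{k-1})\quad(k\ge1).
$$

We have $\|U_n\|\le\sum_{k<n}\|\Delta_k\|$, so (9) and induction show that all these fields have finite norm.

Since $\mathbb EF(U_k')=\mathbb EF(U_k)$ and $U_0=0$, the means in (3) telescope:

$$
\mathbb EU_n=\mathbb EF(U_{n-1})\qquad(n\ge1).\tag{10}
$$

By independence, $\operatorname{Var}U_n(x)=\sum_{k<n}M^{k-n}\operatorname{Var}\Delta_k(x)$. Comparing this identity for $n$ and $n+1$ removes the history:

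$$
M\operatorname{Var}U_{n+1}(x)=\operatorname{Var}U_n(x)+\operatorname{Var}\Delta_n(x)\qquad(n\ge0).\tag{11}
$$

*The contracting quantity.* Put

$$
\mu=M^{-1/2},\qquad e_n=\|U_n-u\|,\qquad\sigma_n=\|U_n-\mathbb EU_n\|,
$$

and for $n\ge1$ let

$$
S_n=\sigma_n+a\,e_{n-1}.
$$

By (9) and (10), for $n\ge1$,

$$
\|\mathbb EU_n-u\|\le a\,e_{n-1},\qquad\|\Delta_n\|\le a\,(e_n+e_{n-1}).\tag{12}
$$

The first bound gives $e_n\le S_n$. By (11), $\sigma_{n+1}\le\mu(\sigma_n+\|\Delta_n\|)$ for $n\ge0$. Hence, for $n\ge1$,

$$
S_{n+1}\le\mu\,(\sigma_n+ae_{n-1}+ae_n)+ae_n=\mu S_n+(1+\mu)\,a\,e_n\le\beta S_n .\tag{13}
$$

It remains to bound $e_0$ and $S_1$. By (9), $e_0=\|u\|\le\|F(u)\|\le\sqrt\gamma\,G+ae_0$. Since $e_0<\infty$ by (6),

$$
e_0\le K:=\frac{\sqrt\gamma\,G}{1-a},\qquad S_1\le\mu\sqrt\gamma\,G+aK\le\beta K .
$$

Therefore

$$
e_n\le K\beta^n\qquad\text{for all }n\ge0.\tag{14}
$$

### Step 4. The cost

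If $|x|\le\kappa d^q$, then $|x|\le\rho$, so $V(x)\le\cosh1$. By (6) and (14), there is a constant $C\ge1$, independent of $d$ and $n$, such that

$$
\sup_{|x|\le\kappa d^q}\big(\mathbb E|U_n(x)-u(x)|^2\big)^{1/2}\le C\,d^{s+p\nu}\beta^n .\tag{15}
$$

Let $T_n$ be the right side of (4), so that $\mathfrak C_n\le T_n$. We claim that $T_n\le(d+1)(3M)^n$. This is clear for $n=0,1$. For $n\ge1$, induction gives

$$
\begin{aligned}
T_{n+1}&=M\,(T_n+d+1+\mathfrak C_n+\mathfrak C_{n-1})\\
&\le(d+1)M\big(2(3M)^n+(3M)^{n-1}+1\big)\le(d+1)(3M)^{n+1}.
\end{aligned}
$$

Finally, take

$$
N=\left\lceil\mathfrak n+\frac{\ln(Cd^{s+p\nu}/\varepsilon)}{\ln(1/\beta)}\right\rceil\ge\mathfrak n .
$$

Then the right side of (15) is at most $\varepsilon$ for $n=N$, and

$$
\mathfrak C_N\le2d\,(3M)^N\le2d\,(3M)^{\mathfrak n+1}\big(Cd^{s+p\nu}/\varepsilon\big)^{\alpha}.
$$

This proves the theorem with $c=2(3M)^{\mathfrak n+1}C^\alpha$. $\qquad\blacksquare$

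## 4. A by-product: fewer samples suffice

This section is not needed for the theorem. Keeping the squares in Step 3 weakens the condition on $M$ further.

**Proposition.** *In the setting of Section 1, suppose only that $M>(\lambda^2+3L^2)/(\lambda^2-L^2)$. Then the conclusion of the theorem holds with some $\alpha\in(0,\infty)$ depending only on $M$ and $L/\lambda$.*

*Proof.* Choose $a\in(L/\lambda,1)$ so close to $L/\lambda$ that $\tau:=a^2+(1+3a^2)/M<1$. Steps 1–3 did not use the lower bound on $M$, so they remain valid.

Put $Q_0=e_0^2$ and $Q_n=\sigma_n^2+a^2e_{n-1}^2$ for $n\ge1$. The bias–variance identity and (12) give $e_n^2\le Q_n$. By (11) and (12), for $n\ge1$,

$$
Q_{n+1}\le\frac{Q_n+2a^2e_n^2+a^2e_{n-1}^2}{M}+a^2e_n^2\le\tau\max\{Q_n,Q_{n-1}\}.
$$

Also $Q_0\le K^2$ and $Q_1\le(M^{-1}+a^2)K^2\le K^2$. By induction, $Q_n\le K^2\tau^{(n-1)/2}$. So (14) holds with $\tau^{1/4}$ in place of $\beta$ and $\tau^{-1/4}K$ in place of $K$, and Step 4 applies unchanged. $\qquad\blacksquare$

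For example, when $L=\lambda/2$, the result of [1] requires $M\ge34$, the theorem above requires $M\ge10$, and the proposition requires $M\ge3$.

## References

1. C. Beck, L. Gonon, A. Jentzen, *Overcoming the curse of dimensionality in the numerical approximation of high-dimensional semilinear elliptic partial differential equations*, arXiv:2003.00596. Numbering refers to the version of March 2020.
2. C. Beck, A. Jentzen, K. Kleinberg, T. Kruse, *Nonlinear Monte Carlo methods with polynomial runtime for Bellman equations of discrete time high-dimensional stochastic optimal control problems*, arXiv:2303.03390.
3. M. G. Crandall, H. Ishii, P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. 27 (1992), 1–67.
4. W. E, M. Hutzenthaler, A. Jentzen, T. Kruse, *Multilevel Picard iterations for solving smooth semilinear parabolic heat equations*, arXiv:1607.03295.
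5. M. B. Giles, A. Jentzen, T. Welti, *Generalised multilevel Picard approximations*, arXiv:1911.03188.
6. E. Gobet, A. Richou, C. Shardul, *Numerical approximation of Markovian BSDEs in infinite horizon and elliptic PDEs*, arXiv:2604.24392.
7. M. Hairer, M. Hutzenthaler, A. Jentzen, *Loss of regularity for Kolmogorov equations*, arXiv:1209.6035.
8. M. Hutzenthaler, A. Jentzen, T. Kruse, T. A. Nguyen, *Multilevel Picard approximations for high-dimensional semilinear second-order PDEs with Lipschitz nonlinearities*, arXiv:2009.02484.
9. M. Hutzenthaler, A. Jentzen, T. Kruse, T. A. Nguyen, P. von Wurstemberger, *Overcoming the curse of dimensionality in the numerical approximation of semilinear parabolic partial differential equations*, arXiv:1807.01212.
10. M. Hutzenthaler, A. Jentzen, B. Kuckuck, J. L. Padgett, *Strong $L^p$-error analysis of nonlinear Monte Carlo approximations for high-dimensional semilinear partial differential equations*, arXiv:2110.08297.
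11. M. Martini, *Kolmogorov equations on the space of probability measures associated to the nonlinear filtering equation: the viscosity approach*, arXiv:2202.11072.
12. M. Meunier, C. Reisinger, Y. Zhang, *Efficient learning for entropy-regularized Markov decision processes via multilevel Monte Carlo*, arXiv:2503.21224.
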